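\documentclass[a4paper,11pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\tX}{\widetilde X}
\newcommand{\tC}{\widetilde C}
\newcommand{\tT}{\widetilde T}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Aut}{Aut}

\title[K-stability via one anticanonical curve]
{K-stability of del Pezzo surfaces with a $\frac{1}{mn-1}(1,n)$ point via one anticanonical curve}
\author{Claude}
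\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kim and Lee on the K-stability of
the del Pezzo surfaces $S_{n,m}^k$, whose only singular point has type
$\frac1{mn-1}(1,n)$. The valuative criterion is the only result on
K-stability that we use, and the blown-up points need not be general.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

K-polystability is the algebraic condition that governs the existence of
K\"ahler--Einstein metrics on Fano varieties \cite{CDS15,Tia15,LXZ22}. In
dimension two, the existence problem was solved for smooth surfaces in
\cite{Tia90} and for their $\Q$-Gorenstein degenerations in \cite{OSS16}.
Other del Pezzo surfaces with quotient singularities are studied family by
family, most often with the flag method of Abban and Zhuang \cite{AZ22}.
A recent example is the treatment of weighted hypersurfaces in \cite{JKW26}.

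Kim and Lee \cite{KL25} considered the following surfaces, which we
describe through their minimal resolutions.

\begin{definition}\label{def:surfaces}
Let $n,m\geq2$ and $k\geq0$. Let $E$ be the negative section of the
Hirzebruch surface $\F_n$ and let $L$ be a fibre. We use the same letters
for their strict transforms. Blow up $m$ distinct points of $L\setminus E$,
and then $k$ distinct points outside $E\cup L$. Now $E^2=-n$, $L^2=-m$ and
$E\cdot L=1$. We write $S_{n,m}^k$ for the surface obtained by contracting
$E\cup L$ to a point, which has type $\frac1{mn-1}(1,n)$.
\end{definition}

Our purpose is to give a simple proof of the following theorem. When the
$k$ points are general, it is \cite[Theorem 1.4]{KL25}.

\begin{theorem}\label{thm:main}
Let $X=S_{n,m}^k$, and assume that $-K_X$ is ample.
\begin{enumerate}[(1)]
\item $X$ is K-stable exactly when it is isomorphic to a surface
\[
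S_{2,2}^4,\quad S_{2,2}^5,\quad S_{3,2}^5,\quad S_{3,2}^6,\quad
S_{4,2}^6\quad\text{or}\quad S_{4,2}^7.
\]
\item $X$ is strictly K-semistable, that is, K-semistable and not
K-polystable, exactly when it is isomorphic to a surface
\[
S_{2,2}^3,\quad S_{3,3}^5\quad\text{or}\quad S_{5,2}^7.
\]
\item In all other cases, including $S_{4,3}^6$, the surface $X$ is
K-unstable.
\end{enumerate}
\end{theorem}

The proof in \cite{KL25} first reduces the problem to ten families by Liu's
volume inequality \cite{Liu18}. Three of these are Du Val and are quoted
from the literature, and one is destabilized by an explicit divisor. Each
of the other six has its own Abban--Zhuang computation at the singular
point. Their smooth points are reduced, by elementary transformations, to
bounds for local $\alpha$-invariants of Du Val surfaces.

We replace these steps by one estimate, valid for every divisor $F$ over a
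point. The log discrepancy of $F$ splits as $a+b$, in such a way that $F$
obeys the same inequalities as a weighted blow-up with weights $(a,b)$.
If $T\equiv-K_X$ is an irreducible curve through the singular point, we
obtain, for all $F$ over that point,
\[
3S(F)\leq \ord_F(T)+\frac{d\,ab}{\ord_F(T)},
\qquad \mu a\leq\ord_F(T)\leq\mu b .
\]
Here $S(F)$ is the expected vanishing order, $d=(mn-1)K_X^2$, and $\mu$ is
the multiplicity of $T$ in the orbifold chart. We take for $T$ a line in a
plane model of $X$. As Table~\ref{table} shows, the integers $d$ and $\mu$
decide the answer. A single application of the Hodge index theorem handles
the smooth points of all the surfaces. No flags, $\alpha$-invariants or
$\delta$-invariants occur, and the Du Val cases are proved together with
the others.

\begin{table}[ht]
\caption{The invariants $d$ and $\mu$, with $n\geq m$ when $d\leq9$}
\label{table}
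\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lccll}
\hline
$(n,m,k)$ & $d$ & $\mu$ & K-stability & Reference\\
\hline\hline
$(2,2,5),(3,2,6),(4,2,7)$ & $3,2,1$ & $2$ or $3$ & K-stable
 & Theorem \ref{thm:m2}\\
$(2,2,4),(3,2,5),(4,2,6)$ & $6,7,8$ & $3$ & K-stable
 & Theorem \ref{thm:m2}\\
$(2,2,3),(5,2,7)$ & $9$ & $3$ & strictly K-semistable
 & Theorem \ref{thm:m2}\\
$(3,3,5)$ & $8$ & $4$ & strictly K-semistable & Theorem \ref{thm:335}\\
$(4,3,6)$ & $9$ & $4$ & K-unstable & Theorem \ref{thm:436}\\
all others & $>9$ & & K-unstable & Theorem \ref{thm:large}\\
\hline
\end{tabular}
\end{table}

Several ingredients have earlier sources, although we prove them here. The
bound for $S(F)$ by a nef threshold, Lemma~\ref{lem:volume}(2), is due to
Fujita \cite[Proposition 2.7]{Fuj19b}, who combines it with a description
of plt blow-ups. Lemma~\ref{lem:weights} is an orbifold form of the
comparison between multiplicity, skewness and thinness in \cite{FJ04}.
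Proposition~\ref{prop:key}(1) is a version, for an individual divisor, of
the Seshadri bound of Abban and Zhuang \cite[Lemma 3.2]{AZ23}. That bound
was extended to quotient singularities in \cite{CFST26} by means of plt
flags and Okounkov bodies. The first inequality in
Proposition~\ref{prop:key}(3) is the argument of \cite{Fuj18,Liu18}, and the
use of the Hodge index theorem in Lemma~\ref{lem:smooth} is standard for
Seshadri constants, cf.\ \cite{EL93}. From \cite{KL25} we keep the reduction
to ten families, the plane model, and the use of finite automorphism groups
to exclude K-polystability. The curve $T$ also appears there, in the
computations for $S_{3,2}^6$, $S_{4,2}^7$, $S_{3,3}^5$ and $S_{4,3}^6$.

Section~\ref{sect:prelim} proves the estimate for an arbitrary del Pezzo
surface with quotient singularities. Section~\ref{sect:main} applies it to
$S_{n,m}^k$, first for $d>9$ and then for $d\leq9$.

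\section{Preliminaries}\label{sect:prelim}

The ground field is $\C$. In this section $X$ is a projective surface with
quotient singularities such that $H=-K_X$ is ample. A curve on a projective
surface is always irreducible and reduced.

\subsection{K-stability}

Let $F$ be a prime divisor over $X$, lying on a birational model
$\pi\colon Y\to X$. Put
\[
A(F)=1+\ord_F(K_Y-\pi^*K_X),\qquad
S(F)=\frac1{H^2}\int_0^\infty\vol(\pi^*H-tF)\,\mathrm dt .
\]

\begin{theorem}[Valuative criterion, \cite{Fuj19a,Li17,BX19}]
\label{thm:valuative}
The surface $X$ is K-semistable (resp.\ K-stable) if and only if
$S(F)\leq A(F)$ (resp.\ $S(F)<A(F)$) for all prime divisors $F$ over $X$.
\end{theorem}

When $\Aut(X)$ is finite, all product test configurations are trivial, so
K-polystability and K-stability coincide by definition.

\subsection{Divisors over a quotient singularity}

Fix a point $q\in X$, possibly smooth. Let
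$\rho\colon(\C^2,0)\to(X,q)$ be the quotient by a finite linear group $G$
acting freely outside the origin, and put $r_q=|G|$. For a germ $C$ of an
effective divisor at $q$, let $\mu_q(C)=\mult_0(\rho^*C)$. If $C$ and $D$
have no common component, then
\begin{equation}\label{eq:local}
r_q\,(C\cdot D)_q=(\rho^*C\cdot\rho^*D)_0\geq\mu_q(C)\,\mu_q(D).
\end{equation}

Let $F$ be any prime divisor over $X$ with center $q$. Quotient
singularities are rational, so on a resolution containing $F$ we may
contract all the other exceptional curves \cite{Art62,Lip69}. This gives
$\pi\colon Y\to X$, where $Y$ is projective and $\Q$-factorial and $F$ is
the only exceptional curve. Put $\sigma=-1/F^2>0$. The strict transform
$C_Y$ of $C$ then satisfies
\begin{equation}\label{eq:sigma}
\ord_F(C)=\sigma\,(C_Y\cdot F).
\end{equation}

Choose a prime divisor $\widehat F$ over $0\in\C^2$ lying above $F$, with
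ramification index $e$, and put $v=\frac1e\ord_{\widehat F}$. Then
$v(\rho^*C)=\ord_F(C)$. By the ramification formula, the log discrepancy
$\frac1eA_{\C^2}(\widehat F)$ of $v$ equals $A(F)$; see the proof of
\cite[Proposition 5.20]{KM98}. We define the \emph{weights} of $F$ by
\[
a=v(\mathfrak m_0)>0,\qquad b=A(F)-a,
\]
where $\mathfrak m_0$ is the maximal ideal of the origin.

\begin{lemma}\label{lem:weights}
Let $C$ be a germ of an effective divisor through $q$, and let
$\mu=\mu_q(C)$.
\begin{enumerate}[(1)]
\item We have $\mu a\leq\ord_F(C)\leq\mu b$. In particular, $a\leq b$.
\item If $\rho^*C$ consists of $\mu$ smooth branches with distinct
tangents, then $\ord_F(C)\leq(\mu-1)a+b$.
\item We have $\sigma\leq r_q\,ab$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equations of two transverse smooth branches generate $\mathfrak m_0$,
so $v$ takes the value $a$ on at least one of them. In particular,
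$v(\ell)=a$ for all lines $\ell$ through the origin, with at most one
exception.

Let $\Gamma$ be an effective divisor on $(\C^2,0)$ of multiplicity $s>0$.
Clearly $v(\Gamma)\geq sa$. A general line $\ell$ through the origin has
$(\ell\cdot\frac1s\Gamma)_0=1$, so $(\C^2,\ell+\frac1s\Gamma)$ is log
canonical at the origin by inversion of adjunction
\cite[Theorem 5.50]{KM98}. Hence $a+\frac1sv(\Gamma)\leq A(F)$, that is,
$v(\Gamma)\leq sb$. Taking $\Gamma=\rho^*C$ proves (1). In (2), every
branch has value at most $b$, and at most one has value greater than $a$.

For (3), let $Z=\rho(\ell)$ with $\ell$ general. As $\rho^*Z$ is the union
of the $G$-translates of $\ell$, we have $\ord_F(Z)=a\,\mu_q(Z)$. Let
$\gamma\subset Y$ be a small disc transverse to $F$ at a general point, and
let $D=\pi(\gamma)$. Then
\[
(Z\cdot D)_q=\pi^*Z\cdot\gamma=a\,\mu_q(Z),
\]
so $\mu_q(D)\leq r_qa$ by \eqref{eq:local}. Now \eqref{eq:sigma} and (1)
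give $\sigma=\ord_F(D)\leq b\,\mu_q(D)\leq r_qab$.
\end{proof}

\subsection{Estimates for the $S$-invariant}

Keep this notation, and put $H_t=\pi^*H-tF$ and $w=\sigma H^2$. Thus
$H_s\cdot H_t=(1-st/w)H^2$.

\begin{lemma}\label{lem:volume}
The following hold.
\begin{enumerate}[(1)]
\item $3S(F)\geq2\sqrt w$.
\item If $\varepsilon>0$ and $H_\varepsilon$ is nef, then
$3S(F)\leq\varepsilon+w/\varepsilon$.
\item If $T\equiv H$ is a curve through $q$ and $c=\ord_F(T)$, then
$3S(F)\leq c+w/c$. Equality holds if $c^2>w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $V(t)=\vol(H_t)/H^2$. For $0\leq t<\sqrt w$, both $H_t^2$ and
$H_t\cdot H_0$ are positive, so Riemann--Roch gives $V(t)\geq1-t^2/w$.
Integration proves (1).

In (2), we have $\varepsilon^2\leq w$ and $V(t)=1-t^2/w$ on
$[0,\varepsilon]$. If $\varepsilon^2=w$, then $V$ vanishes from
$\varepsilon$ on and $3S(F)=2\varepsilon$. Suppose that $\varepsilon^2<w$.
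If $H_t$ is big and $P$ is the positive part of its Zariski decomposition,
the Hodge index theorem gives
\[
0<\sqrt{P^2\,H_\varepsilon^2}\leq P\cdot H_\varepsilon
\leq H_t\cdot H_\varepsilon .
\]
Hence $t<w/\varepsilon$ and
\begin{equation}\label{eq:hodge}
V(t)\leq\frac{(1-\varepsilon t/w)^2}{1-\varepsilon^2/w}.
\end{equation}
Integrating over $[0,\varepsilon]$ and $[\varepsilon,w/\varepsilon]$, we get
\[
S(F)\leq\varepsilon-\frac{\varepsilon^3}{3w}
+\frac w{3\varepsilon}\Bigl(1-\frac{\varepsilon^2}w\Bigr)^2
=\frac13\Bigl(\varepsilon+\frac w\varepsilon\Bigr).
\]

In (3), the curve $T_Y$ has class $H_c$. If $c^2\leq w$, then $T_Y^2\geq0$,
so $H_c$ is nef and (2) applies. If $c^2>w$, put $\varepsilon=w/c<c$. The
class $H_\varepsilon\equiv T_Y+(c-\varepsilon)F$ is zero on $T_Y$ and
positive on $F$, so it is nef. For $\varepsilon\leq t\leq c$, the Zariski
decomposition is then
$H_t\equiv\frac{c-t}{c-\varepsilon}H_\varepsilon
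+\frac{t-\varepsilon}{c-\varepsilon}T_Y$.
Thus \eqref{eq:hodge} is an equality on this interval, and
$3S(F)=\varepsilon+w/\varepsilon=c+w/c$.
\end{proof}

Let $F_q$ be the \emph{orbifold blow-up} of $q$, that is, the exceptional
curve of $(\mathrm{Bl}_0\C^2)/G\to\C^2/G$.

\begin{proposition}\label{prop:key}
Put $d_q=r_qH^2$, and let $F$ be a prime divisor with center $q$ and
weights $a,b$.
\begin{enumerate}[(1)]
\item If $\kappa>0$ satisfies $\kappa\,(H\cdot C)\geq\mu_q(C)H^2$ for all
curves $C\subset X$, then $3S(F)\leq\kappa b+d_qa/\kappa$.
\item If $T\equiv H$ is a curve through $q$ and $c=\ord_F(T)$, then
$3S(F)\leq c+d_qab/c$.
\item We have $S(F_q)/A(F_q)\geq\sqrt{d_q}/3$. If $T\equiv H$ is a curve
and $\mu=\mu_q(T)$ satisfies $\mu^2>d_q$, then
\[
\frac{S(F_q)}{A(F_q)}=\frac16\Bigl(\mu+\frac{d_q}\mu\Bigr).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:weights}(3) says that $w\leq d_qab$. So (2) follows from
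Lemma~\ref{lem:volume}(3).

For (1), put $\varepsilon=w/(\kappa b)$. By \eqref{eq:sigma} and
Lemma~\ref{lem:weights}(1), every curve $C\subset X$ satisfies
\[
H_\varepsilon\cdot C_Y=H\cdot C-\frac{H^2\ord_F(C)}{\kappa b}
\geq H\cdot C-\frac{H^2\mu_q(C)}{\kappa}\geq0 .
\]
Also $H_\varepsilon\cdot F>0$. Hence $H_\varepsilon$ is nef, and
Lemma~\ref{lem:volume}(2) gives
$3S(F)\leq\kappa b+w/(\kappa b)\leq\kappa b+d_qa/\kappa$.

For $F=F_q$ we have $v=\frac1e\mult_0$, so $a=b=1/e$ and
$\ord_F(T)=\mu a$. The pullback of $F$ to $\mathrm{Bl}_0\C^2$ is
$e\widehat F$, so $r_qF^2=-e^2$ and $w=d_qa^2$. Now (3) follows from parts
(1) and (3) of Lemma~\ref{lem:volume}.
\end{proof}

\section{Main results and proofs}\label{sect:main}

From now on $X=S_{n,m}^k$ and $H=-K_X$ is ample. Let $p$ be the singular
point, $\nu\colon\tX\to X$ the minimal resolution, and $\tC\subset\tX$ the
strict transform of a curve $C\subset X$. Put $r=r_p=mn-1\geq3$ and
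$d=d_p=rH^2$.

Let $M=-K_{\tX}-E-L$. Adjunction and $K_{\tX}^2=8-m-k$ give
$M\cdot E=M\cdot L=1$ and $M^2=n+2-k$. Therefore
\begin{equation}\label{eq:pullback}
\nu^*H=M+\frac{m+1}rE+\frac{n+1}rL,\qquad d=(n+2-k)r+m+n+2 .
\end{equation}
The coefficients $\frac{m+1}r$ and $\frac{n+1}r$ lie in $[\frac3r,1]$. So
every curve $C\subset X$ satisfies
\begin{equation}\label{eq:curves}
-K_{\tX}\cdot\tC\geq H\cdot C>0,\qquad\text{and hence}\qquad\tC^2\geq-1 .
\end{equation}

\subsection{Case: $d>9$}

\begin{theorem}\label{thm:large}
If $d>9$, then $X$ is K-unstable. This holds in particular when $k\leq n$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:key}(3) gives $S(F_p)>A(F_p)$. If $k\leq n$, then
$d\geq2r+6\geq12$.
\end{proof}

\subsection{Case: $d\leq9$}

Here $k\geq n+1$. We begin with the plane model of
\cite[Proposition 2.9]{KL25}, for which ampleness is the only assumption
needed.

\begin{lemma}\label{lem:plane}
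The surface $\tX$ is a blow-up of $\P^2$ at distinct points, and $E,L$ are
the strict transforms of two lines $\ell_E,\ell_L$. The point
$o=\ell_E\cap\ell_L$ is not a center. There are $n+1$ centers on $\ell_E$,
$m+1$ on $\ell_L$, and $k-n-1$ on neither line. Moreover, $\Aut(X)$ is
finite, and $X$ is isomorphic to a surface $S_{m,n}^{k-n+m}$.
\end{lemma}

\begin{proof}
Consider the ruling of $\tX$ induced by $\F_n$. By \eqref{eq:curves}, the
last $k$ points of Definition~\ref{def:surfaces} lie on distinct fibres,
none of which contains $L$. Each of these fibres becomes a pair of
$(-1)$-curves. Contract one curve in each pair, choosing the one that meets
$E$ exactly $n+1$ times, and contract the $m$ exceptional curves meeting
$L$. We reach a Hirzebruch surface in which $E$ is a section with $E^2=1$.
It must be $\F_1$, with $E$ disjoint from the negative section. Contracting
that section turns $E$ and $L$ into lines in $\P^2$. No center is
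infinitely near another, by \eqref{eq:curves}, and $o$ is not a center
because $E$ meets $L$ on $\tX$. The numbers of centers are determined by
$E^2$, $L^2$ and $K_{\tX}^2$.

The group $\Aut(X)$ is linear algebraic, since $-K_X$ is ample. Its
identity component lifts to $\tX$ and preserves every negative curve. It
therefore acts faithfully on $\P^2$ and fixes all the centers. Two centers
from each line form a projective frame, so this component is trivial.

Finally, project from a center on $\ell_E$. In the resulting ruling of
$\tX$, the curve $L$ is a section, and one fibre consists of $E$ and $n$
exceptional curves. By \eqref{eq:curves}, the remaining $k-n+m$ centers
give distinct fibres, each a pair of $(-1)$-curves. Contracting all fibre
components disjoint from $L$ gives $\F_m$, and exhibits $X$ as a surface
$S_{m,n}^{k-n+m}$.
\end{proof}

We may thus assume that $n\geq m$. If $k\geq n+4$, then
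$d\leq m+n+2-2r\leq0$, which is impossible. For $k=n+1$, $n+2$ and $n+3$,
formula \eqref{eq:pullback} reads
\[
d=(m+1)(n+1),\qquad d=m+n+2,\qquad d=4-(m-1)(n-1),
\]
respectively. The condition $0<d\leq9$ leaves exactly the ten triples of
Table~\ref{table}.

The next lemma contains all that we need at the singular point.

\begin{lemma}\label{lem:T}
There is a curve $T\sim-K_X$ through $p$ such that $\mu=\mu_p(T)$ equals
$m+1$ if $k\leq n+2$, and equals $2$ or $m+1$ if $k=n+3$. For $S_{3,3}^5$,
the germ $\rho^*T$ consists of four smooth branches with distinct tangents.
\end{lemma}

\begin{proof}
If $k\leq n+2$, take a third line through $o$, passing through the center
outside $\ell_E\cup\ell_L$ if there is one. If $k=n+3$, take the line
through the two centers outside $\ell_E\cup\ell_L$; by \eqref{eq:curves} it
contains no other center. Let $\tT\subset\tX$ be its strict transform and
$T=\nu(\tT)$. Every center lies on exactly one of the three lines, so
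$\tT\sim M$. Hence $p\in T$, and there is a rational $2$-form $\omega$ on
$\tX$ with divisor $-(\tT+E+L)$.

Let $x,y$ be coordinates on the orbifold chart in which $G$ acts with
weights $(1,n)$. In the toric description of the minimal resolution,
\[
\xi=x^n/y,\qquad \eta=y^m/x
\]
are coordinates at $E\cap L$, with $E=\{\xi=0\}$ and $L=\{\eta=0\}$. Write
\[
\rho^*\omega=\frac{\mathrm dx\wedge\mathrm dy}{f(x,y)},\qquad
\omega=\frac{\mathrm d\xi\wedge\mathrm d\eta}{\xi\eta\,g(\xi,\eta)},
\]
where $f$ and $g$ are holomorphic local equations of $\rho^*T$ and $\tT$.
Since $\frac{\mathrm d\xi\wedge\mathrm d\eta}{\xi\eta}
=r\,\frac{\mathrm dx\wedge\mathrm dy}{xy}$, we obtain an identity of
Laurent series
\[
r\,f(x,y)=xy\,g(x^n/y,\;y^m/x).
\]
A monomial $\xi^i\eta^j$ of $g$ contributes to $f$ a monomial of degree
$2+(n-1)i+(m-1)j$, and different pairs $(i,j)$ contribute different
monomials.

If the third line misses $o$, then $g(0,0)\neq0$ and $\mu=2$. Otherwise
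$\tT$ passes through $E\cap L$ transversely to both curves, so
$g=c_1\xi+c_2\eta+\cdots$ with $c_1c_2\neq0$. Then
$rf=c_1x^{n+1}+c_2y^{m+1}+\cdots$, where the omitted terms have degree at
least $2m>m+1$. Thus $\mu=m+1$. For $n=m=3$, the tangent cone
$c_1x^4+c_2y^4=0$ consists of four distinct lines.
\end{proof}

Away from $p$, the ten families can be treated at once.

\begin{lemma}\label{lem:smooth}
Let $F$ be a prime divisor over $X$ whose center is a smooth point or a
curve. Then $S(F)\leq A(F)$, and the inequality is strict if $d<9$.
\end{lemma}

\begin{proof}
Put $\kappa=\max\{2,d/3\}$, so that $H^2=d/r\leq\kappa$. It suffices to
prove $3S(F)\leq\kappa A(F)$.

Let $C\subset X$ be a curve with multiplicity $s\geq1$ at a smooth point of
$X$, and let $h=H\cdot C$. We claim that
\begin{equation}\label{eq:seshadri}
\kappa h\geq sH^2 .
\end{equation}
Suppose first that $s=1$. If $C=T$, then $h=H^2$. If $C\neq T$, then $\tC$
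meets $M\sim\tT$, $E$ and $L$ in nonnegative integers, not all zero because
$h>0$. So \eqref{eq:pullback} gives $h\geq3/r$, and $\kappa h\geq d/r=H^2$.

Now let $s\geq2$. Since $\kappa\geq H^2$, we may assume that $h<s$. The
arithmetic genus of $\tC$ is at least $s(s-1)/2$, so adjunction and
\eqref{eq:curves} give
\[
\tC^2\geq s(s-1)-2+h=(s-2)(s+1)+h\geq(s-1)h\geq sh/2 .
\]
By the Hodge index theorem, $h^2\geq H^2\,\tC^2$. Hence $2h\geq sH^2$,
which proves \eqref{eq:seshadri}.

If the center of $F$ is a smooth point, Proposition~\ref{prop:key}(1) now
yields
\begin{equation}\label{eq:smooth}
3S(F)\leq\kappa b+a\leq\kappa A(F).
\end{equation}
If $F$ is a curve on $X$, choose local coordinates at a general point of
$F$ with $F=\{y=0\}$. For $j\geq1$, let $F^{(j)}$ be the exceptional
divisor of the weighted blow-up in which $x$ has weight $1$ and $y$ has
weight $j$. It has $(a,b)=(1,j)$, and $\ord_{F^{(j)}}\geq j\ord_F$ on
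effective divisors. So \eqref{eq:smooth} gives
$3jS(F)\leq3S(F^{(j)})\leq\kappa j+1$. Letting $j\to\infty$, we get
$3S(F)\leq\kappa=\kappa A(F)$.
\end{proof}

\subsubsection{Case: $m=2$}

\begin{theorem}\label{thm:m2}
Let $m=2$. Then $X$ is K-stable if $d<9$, and strictly K-semistable if
$d=9$.
\end{theorem}

\begin{proof}
Let $F$ have center $p$ and weights $a,b$. The number $c=\ord_F(T)$ lies in
$[\mu a,\mu b]$ by Lemma~\ref{lem:weights}(1), and $c+dab/c$ is a convex
function of $c$. Proposition~\ref{prop:key}(2) therefore gives
\[
3S(F)\leq\max\Bigl\{\mu a+\frac d\mu\,b,\ \mu b+\frac d\mu\,a\Bigr\}.
\]
By Lemma~\ref{lem:T}, either $\mu=3$, or $\mu=2$ and $d\leq3$. Thus
$\mu\leq3$ and $d/\mu\leq3$, the latter strictly if $d<9$. It follows that
$S(F)\leq a+b=A(F)$, strictly if $d<9$. By Lemma~\ref{lem:smooth} and
Theorem~\ref{thm:valuative}, the surface $X$ is K-semistable, and it is
K-stable if $d<9$.

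If $d=9$, then $S(F_p)\geq A(F_p)$ by Proposition~\ref{prop:key}(3), so $X$
is not K-stable. As $\Aut(X)$ is finite, it is not K-polystable.
\end{proof}

\subsubsection{Case: $S_{3,3}^5$}

\begin{theorem}\label{thm:335}
If $(n,m,k)=(3,3,5)$, then $X$ is strictly K-semistable.
\end{theorem}

\begin{proof}
Here $d=8$ and $\mu=4$. Let $F$ have center $p$ and weights $a,b$, and put
$c=\ord_F(T)$. Lemmas~\ref{lem:weights} and~\ref{lem:T} give
$4a\leq c\leq3a+b$. By Proposition~\ref{prop:key}(2),
\[
3S(F)\leq c+\frac{8ab}c\leq(3a+b)+2b=3A(F).
\]
Together with Lemma~\ref{lem:smooth}, this proves K-semistability.
Proposition~\ref{prop:key}(3) gives $S(F_p)/A(F_p)=\frac16(4+2)=1$, so $X$
is not K-stable. Again $\Aut(X)$ is finite, so $X$ is not K-polystable.
\end{proof}

\subsubsection{Case: $S_{4,3}^6$}

\begin{theorem}\label{thm:436}
If $(n,m,k)=(4,3,6)$, then $X$ is K-unstable.
\end{theorem}

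\begin{proof}
Here $d=9$ and $\mu=4$, so Proposition~\ref{prop:key}(3) gives
$S(F_p)/A(F_p)=\frac16\bigl(4+\frac94\bigr)=\frac{25}{24}>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $d>9$, then $X$ is K-unstable by Theorem~\ref{thm:large}. If $d\leq9$,
then Lemma~\ref{lem:plane} and the enumeration after it show that $X$ is
isomorphic to a member of one of the ten families in Table~\ref{table}.
Theorem~\ref{thm:m2} settles the eight families with $m=2$, and
Theorems~\ref{thm:335} and~\ref{thm:436} settle the other two.
\end{proof}

\end{document}
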